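\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dJ}{d_{J_1}}
\newcommand{\dM}{d_{M_1}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\title{All Limits of Stochastic Integrals on Skorokhod Space\\ in the $J_1$ and $M_1$ Topologies}
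\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that semimartingale integrators with good decompositions converge jointly with càdlàg integrands, each in Skorokhod's $J_1$ or $M_1$ topology. With no further hypothesis, we determine exactly which processes arise as limits of the Itô integrals. They are the Itô integral of the limits plus a weighted series of products of jumps, with weights subject to an explicit summability condition. We show that the condition of asymptotically vanishing consecutive increments, known to be sufficient for joint convergence to the Itô integral, is also necessary. We give necessary and sufficient conditions for tightness of the integrals, which settles a conjecture of Wunderlich. Finally, we prove that Itô integration is weakly continuous on the completion of the $J_1$ space, with no condition on the interplay of integrands and integrators.
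\end{abstract}

\section{Introduction}

This paper concerns the limits of Itô integrals whose integrands and integrators converge weakly on Skorokhod space. Write $\D_{\R^d}$ for the càdlàg paths $[0,\infty)\to\R^d$, and $\dJ$, $\dM$ for metrics inducing the $J_1$ and the (strong) $M_1$ topology. For each $n$, let $X^n$ be a $d$-dimensional semimartingale and $H^n$ an adapted càdlàg process on a filtered probability space $(\Omega^n,\mathcal F^n,\mathbb F^n,\Pro^n)$. Suppose that
\begin{equation}\label{eq:joint}
(H^n,X^n)\Rightarrow(H,X)\quad\text{on}\quad(\D_{\R^d},\tilde\rho)\times(\D_{\R^d},\rho),\qquad \tilde\rho,\rho\in\{\dJ,\dM\}.
\end{equation}
We ask what can be said about the componentwise integrals
\[
Y^n:=\int_0^\bullet H^n_{s-}\dd X^n_s .
\]

The classical answer is due to Jakubowski, Mémin \& Pagès \cite{JMP} and Kurtz \& Protter \cite{KP}. If the integrators are uniformly well behaved and the pairs converge \emph{together}, that is, on $(\D_{\R^{2d}},\dJ)$, then $Y^n\Rightarrow\int_0^\bullet H_{s-}\dd X_s$. Jakubowski \cite{Jak} replaced convergence together by a condition which forbids a large move of $H^n$ just before a large move of $X^n$. Søjmark \& Wunderlich \cite{SW} call this condition AVCI, for asymptotically vanishing consecutive increments. Their main result \cite[Thm.~2.6]{SW} says that \eqref{eq:joint}, good decompositions of the $X^n$, and AVCI imply
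\begin{equation}\label{eq:SW}
(X^n,Y^n)\Rightarrow\Bigl(X,\int_0^\bullet H_{s-}\dd X_s\Bigr)\quad\text{on}\quad(\D_{\R^{2d}},\rho).
\end{equation}
Good decompositions cannot be dispensed with \cite[Cor.~C.2]{SW}. Our aim is to describe everything that can happen when AVCI is dropped.

\subsection{Convergence without the AVCI condition}

Without AVCI, the integrator may see part of a jump of the integrand, and a correction appears. For $\tilde\rho=\rho=\dJ$ and semimartingale integrands, Kurtz \& Protter \cite[pp.~1051--1054]{KP} showed that this correction is a sum of some of the products $\Delta H_s\Delta X_s$. The strongest result known to us is due to Wunderlich \cite[Thm.~2.3]{W}. It gives $M_1$ relative compactness, and a correction with weights in $[0,1]$, under two additional hypotheses on each coordinate of the limit:
\[
\text{(R1)}\quad H_{s-}\Delta H_s\,|\Delta X_s|\ge0,\qquad\qquad\text{(R2)}\quad \sum_{s\le T}|\Delta H_s\Delta X_s|<\infty .
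\]
Condition (R1) is not needed when $\rho=\dJ$ \cite[Thm.~2.5]{W}. It is conjectured in \cite[Sec.~2.1]{W} that (R1) can always be relaxed to a condition which rules out changes of sign of $H$ at the jumps of $X$. These works do not say which weights can occur, nor whether AVCI is necessary.

Assuming only \eqref{eq:joint} and good decompositions, we prove the following.
\begin{itemize}
\item We identify all limit points of $(H^n,X^n,Y^n)$, with neither (R1) nor (R2), and we show that every process in our list occurs (Theorem~\ref{thm:limits}). The weights are far from arbitrary. For example, the Marcus integral of a symmetric $\beta$-stable process against itself is a possible limit if and only if $\beta<1$.
\item The triples converge to $(H,X,\int H_-\dd X)$ if and only if AVCI holds (Theorem~\ref{thm:avci}).
\item We characterise tightness of $Y^n$ and of $(X^n,Y^n)$ (Theorem~\ref{thm:tight}). This proves the conjecture of \cite{W}, without (R2), for $d=1$ and coordinatewise for $d\ge2$. For the strong topology with $d\ge2$, the conjectured condition is insufficient, and we find the correct one.
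\end{itemize}
We also extend the continuity theorem of \cite{JMP,KP} to the completion of the $J_1$ space (Theorem~\ref{thm:completion}). Chevyrev, Korepanov \& Melbourne \cite{CKM} identified this completion with a space of decorated paths, and proved continuity there for differential equations with drivers of tight $p$-variation, $p<2$.

Two ideas in the proofs are borrowed. Slowing down time to recover $J_1$ compactness goes back to Kurtz \cite{Kurtz}. Approximating integrands by means of the play operator follows Łochowski \cite{Loch}.

\subsection{Overview of the paper}

Section~\ref{sec:results} states the results and gives examples. Section~\ref{sec:stretch} constructs limits on a stretched time scale, on which each jump opens up into an excursion. Section~\ref{sec:proofs} contains the proofs of the main results. Appendix~\ref{app} states the known facts (Q1)--(Q4) that we quote.

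\section{Limits of stochastic integrals}\label{sec:results}

Filtrations satisfy the usual conditions. Vectors are multiplied componentwise, $a\cdot b$ is the scalar product, and $|a|$ is the Euclidean norm. We write $|z|^*_T:=\sup_{t\le T}|z(t)|$ and $z(0-):=z(0)$, and ucp means uniformly on compacts in probability.

\subsection{Conditions on the integrands and integrators}

\begin{defi}[Good decompositions, {\cite[Def.~2.3]{SW}}]
The $X^n$ have \emph{good decompositions} if $X^n=M^n+V^n$, with local martingales $M^n$ and finite variation processes $V^n$ such that, for all $t,c>0$,
\begin{equation}\label{GD}\tag{GD}
\lim_{R\to\infty}\limsup_{n\to\infty}\Pro^n\bigl(\TV_{[0,t]}(V^n)>R\bigr)=0,\qquad\limsup_{n\to\infty}\E^n\bigl[|\Delta M^n_{t\wedge\tau^n_c}|\bigr]<\infty,
\end{equation}
where $\tau^n_c:=\inf\{s>0:|M^n|^*_s\ge c\}$.
\end{defi}

Our standing assumption is
\begin{equation}\label{S}\tag{S}
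\text{the $X^n$ satisfy \eqref{GD}, the $H^n$ are adapted and càdlàg, and \eqref{eq:joint} holds.}
\end{equation}
Then $X$ is a semimartingale for the filtration generated by $(H,X)$ \cite[Prop.~2.5]{SW}. We let $\mathcal T$ be the co-countable set of times at which $(H,X)$ is almost surely continuous.

\begin{defi}[Negligible patterns]
A \emph{pattern} is a continuous function $\phi\ge0$ of the values $z(t_1-),z(t_1),\dots,z(t_m-),z(t_m)$ of a path $z$, for some fixed $m$. Let $w^\phi_{\delta,T}(z)$ be its supremum over $0\le t_1\le\dots\le t_m\le(t_1+\delta)\wedge T$. The pattern is \emph{negligible} for a sequence $(Z^n)$ if
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pro^n\bigl(w^\phi_{\delta,T}(Z^n)>\gamma\bigr)=0\qquad\text{for all }\gamma,T>0 .
\]
\end{defi}

For patterns of a pair $z=(h,x)$, the sequence in question is always $(H^n,X^n)$. In this language, the condition of \cite{Jak,SW} reads
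\begin{equation}\label{AVCI}\tag{AVCI}
\max_{i\le d}\;|h^i(t_2)-h^i(t_1)|\wedge|x^i(t_3)-x^i(t_2)|\quad\text{is negligible.}
\end{equation}

\subsection{Description of all limit points}

One way to approximate a common jump is in four steps. The integrand makes a fraction $\alpha$ of its jump, the integrator makes a fraction $1-\lambda$ of its jump, the integrand finishes, and the integrator finishes. The integral then gains $(H_-+\theta\Delta H)\Delta X$, where
\begin{equation}\label{eq:theta}
\theta=\alpha+\lambda(1-\alpha).
\end{equation}
This procedure gives foresight in two ways. The last part $\lambda\Delta X$ of the jump is announced in advance, and the first move $\alpha\Delta H$ may reveal something about $\Delta X$. The next definition asks that both effects be summable.

Let $H,X$ be adapted càdlàg processes on a filtered probability space with predictable $\sigma$-field $\mathcal P$, and let $X$ be a semimartingale. Given a progressively measurable $\alpha$ with values in $[0,1]$, put
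\[
A_s:=\alpha_s\Delta H_s,\qquad W_s:=\Delta X_s\ind_{\{|\Delta X_s|\le1\}}.
\]
Let $B_s(A_s)$ be the conditional mean of $W_s$ given $A_s$ and the strict past. Precisely, $B$ is a $\mathcal P\otimes\mathcal B(\R^d)$-measurable function with $|B|\le1$ such that
\begin{equation}\label{eq:B}
\E\sum_{s:A_s\ne0}K_s(A_s)\,W_s=\E\sum_{s:A_s\ne0}K_s(A_s)\,B_s(A_s)
\end{equation}
for all real $\mathcal P\otimes\mathcal B(\R^d)$-measurable $K$ with $\E\sum_{A_s\neq0}|K_s(A_s)|<\infty$. This is a conditional expectation under a $\sigma$-finite measure, as in \cite[Sec.~III.3c]{JS}.

\begin{defi}[Admissible weights]
Progressively measurable processes $\alpha,\lambda$ with values in $[0,1]$ are \emph{admissible weights} for $(H,X)$ if, for every $T>0$,
\begin{equation}\label{eq:adm}
\sum_{s\le T}\lambda_s|\Delta X_s|\;+\sum_{s\le T:\,A_s\ne0}|B_s(A_s)|\;<\;\infty\qquad\text{a.s.}
\end{equation}
\end{defi}

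The correction need not converge absolutely, so we fix a summation method. Let $g_\eps(a):=\operatorname{sgn}(a)(|a|-\eps)^+$, applied to each coordinate, and define
\[
\ssum_{s\le\bullet}\theta_s\Delta H_s\Delta X_s:=\lim_{\eps\downarrow0}\;\sum_{s\le\bullet}g_\eps(\theta_s\Delta H_s)\,\Delta X_s\qquad\text{(ucp)}.
\]
This is the ordinary sum whenever that converges absolutely, for instance under (R2).

\begin{theorem}[All limit points]\label{thm:limits}\
\begin{enumerate}[(i)]
\item Assume \eqref{S}. Every subsequence has a further subsequence along which
\begin{equation}\label{eq:conv}
(H^n,X^n,Y^n_{t_1},\dots,Y^n_{t_k})\Rightarrow(H,X,Y_{t_1},\dots,Y_{t_k})\qquad\text{for all }t_1,\dots,t_k\in\mathcal T.
\end{equation}
Here $(H,X)$ is realised on a filtered probability space carrying admissible weights $\alpha,\lambda$, and, with $\theta$ as in \eqref{eq:theta},
\begin{equation}\label{eq:Y}
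Y=\int_0^\bullet H_{s-}\dd X_s+\ssum_{s\le\bullet}\theta_s\Delta H_s\Delta X_s .
\end{equation}
Moreover, $\alpha\in\{0,1\}$ if $\tilde\rho=\dJ$, and $\lambda=0$ if $\rho=\dJ$.
\item Conversely, let $\alpha,\lambda$ be admissible weights for a pair $(H,X)$, subject to these two restrictions. Then the series in \eqref{eq:Y} converges, and there is a sequence satisfying \eqref{S} for which \eqref{eq:conv} holds along the full sequence.
\end{enumerate}
\end{theorem}

The weight $\theta_s$ is a scalar, common to all coordinates. In an important case, the list of limits takes a very simple form.

\begin{cor}[Jumps of equal sign]\label{cor:sign}
Let $\rho=\dM$, and let $X$ be a semimartingale and $H$ an adapted càdlàg process. Every progressively measurable $\theta$ with values in $[0,1]$ and
\begin{equation}\label{eq:summable}
\sum_{s\le T}\theta_s|\Delta X_s|<\infty\qquad\text{a.s., for all }T,
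\end{equation}
gives a possible limit \eqref{eq:Y}. If $d=1$ and $\Delta H\Delta X\ge0$, then every limit point is of this form.
\end{cor}

\begin{example}[The Marcus integral]
Let $H=X$ be a symmetric $\beta$-stable Lévy process, $\beta\in(0,2)$. The Marcus integral of $X$ against itself is $X^2/2$. Its jumps force $\theta_s=1/2$ at every jump of $X$. Hence it is a limit point of some sequence satisfying \eqref{S} if and only if the jumps of $X$ are summable, that is, $\beta<1$.
\end{example}

In \cite{W}, the series is indexed by the jumps of $H$, grouped according to size. Without (R2), that order of summation fails.

\begin{example}[The summation method matters]
Let $\zeta_k$, $k\ge16$, be independent symmetric signs, revealed at the times $t_k=1-1/k$, and let $X_t=\sum_{t_k\le t}\zeta_k/k$. Let $H_{t_k}$ equal $1/\log\log k$ if $\zeta_k=1$, and $1/\log k$ otherwise. Let $H$ decrease linearly to zero on each $[t_k,t_{k+1})$ and vanish elsewhere. Take $\lambda=0$, and choose $\alpha$ so that $A_{t_k}=1/\log k$. As $A$ is deterministic, $B=0$ and the weights are admissible. So $Y_t=\sum_{t_k\le t}\zeta_k/(k\log k)$ is a possible limit. However,
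\[
\sum_{|\Delta H_s|>\eps}\theta_s\Delta H_s\Delta X_s=\sum_{\log k<1/\eps}\frac{\zeta_k}{k\log k}+\sum_{\log\log k<1/\eps\le\log k}\frac{\ind_{\{\zeta_k=1\}}}{k\log k}.
\]
As $\eps\downarrow0$, the first sum converges. The second has bounded variance and mean asymptotic to $1/(2\eps)$, so the total tends to infinity in probability.
\end{example}

\subsection{Exact conditions for the Itô limit and for tightness}

\begin{theorem}[AVCI is necessary and sufficient]\label{thm:avci}
Assume \eqref{S} and put $I:=\int_0^\bullet H_{s-}\dd X_s$. The following are equivalent:
\begin{enumerate}[(a)]
\item \eqref{AVCI} holds;
\item $(H^n,(X^n,Y^n))\Rightarrow(H,(X,I))$ on $(\D_{\R^d},\tilde\rho)\times(\D_{\R^{2d}},\rho)$;
\item the finite-dimensional distributions of $(H^n,X^n,Y^n)$ converge to those of $(H,X,I)$ along a dense subset of $\mathcal T$.
\end{enumerate}
\end{theorem}

The implication from (a) to (b) is essentially \cite[Thm.~2.6]{SW}. The new part is that (c) implies (a).

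\begin{remark}
The integrand must be retained in (b) and (c). Let $X^n=\ind_{[1,\infty)}$ and $H^n=\zeta\ind_{[0,1-1/n)}+\zeta'\ind_{[1-1/n,\infty)}$, with independent symmetric signs $\zeta,\zeta'$. Then \eqref{AVCI} fails, but \eqref{eq:SW} holds because $\zeta$ and $\zeta'$ have the same law.
\end{remark}

Tightness is governed by two four-point patterns. With $x_{12}:=x(t_2)-x(t_1)$ and $x_{34}:=x(t_4)-x(t_3)$, set
\begin{align*}
\psi&:=|h(t_2-)x_{12}|+|h(t_3)x_{34}|-|h(t_2-)x_{12}+h(t_3)x_{34}|,\\
\chi&:=\max_{i\le d}\;|x^i_{12}|\wedge|h^i(t_3)-h^i(t_2-)|\wedge|x^i_{34}|.
\end{align*}
Call two vectors $a,b$ \emph{aligned} if $|a|+|b|=|a+b|$, that is, if they lie on a common closed ray from the origin. Thus $\psi$ detects two successive gains which are not aligned, and $\chi$ detects a move of the integrand between two moves of the integrator.

\begin{theorem}[Characterisation of tightness]\label{thm:tight}
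Assume \eqref{S}.
\begin{enumerate}[(i)]
\item $(Y^n)$ is tight on $(\D_{\R^d},\dM)$ if and only if $\psi$ is negligible.
\item $(X^n,Y^n)$ is tight on $(\D_{\R^{2d}},\rho)$ if and only if $\chi$ is negligible. This is automatic if $\rho=\dJ$.
\end{enumerate}
In either case, \eqref{eq:conv} improves to convergence in the corresponding space, jointly with $(H^n,X^n)$.
\end{theorem}

\begin{cor}[Wunderlich's conjecture]\label{cor:conj}
Assume \eqref{S}.
\begin{enumerate}[(i)]
\item If, almost surely, $H_{s-}\Delta X_s$ and $H_s\Delta X_s$ are aligned for all $s$, then $(Y^n)$ is $M_1$ tight. Otherwise, there is a sequence satisfying \eqref{S} with $\rho=\dM$ and the same limit $(H,X)$ whose integrals are not $M_1$ tight.
\item If $\max_i|x^i(t_2)-x^i(t_1)|\wedge|h^i(t_3-)-h^i(t_2-)|$ is negligible, then Theorem~\ref{thm:avci}(b) holds with $I+\sum^*_{s\le\bullet}\Delta H_s\Delta X_s$ in place of $I$.
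\end{enumerate}
\end{cor}

For $d=1$, the condition in (i) says that $H_{s-}H_s\ge0$ whenever $\Delta X_s\ne0$, and this follows from the condition conjectured in \cite{W}. The conjecture also covers \cite[Prop.~2.4]{W}, which is (ii) under (R1) and (R2).

\begin{remark}[Strong and weak $M_1$ topology]
If \eqref{eq:joint} is assumed only coordinatewise, Proposition~\ref{prop:stretch} below is unaffected, and our arguments apply to each coordinate of the stretched limit. This gives one weight per coordinate and proves the conjecture for the product (weak) $M_1$ topology. For the strong topology, coordinatewise conditions are not enough, not even (R1) and (R2). Take
\[
X^n=\tfrac12\bigl(\ind_{[1-3/n,\infty)}+\ind_{[1-1/n,\infty)}\bigr)(1,1),\qquad H^n=\bigl(1,\,1+\ind_{[1-2/n,\infty)}\bigr).
\]
Then $Y^n$ passes through the non-collinear points $(0,0)$, $(\frac12,\frac12)$, $(1,\frac32)$ in time $2/n$.
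\end{remark}

\subsection{Continuity on the completion of Skorokhod space}

The correction in \eqref{eq:Y} appears because \eqref{eq:joint} forgets the order in which $H^n$ and $X^n$ move. Our last result uses a space that remembers it. On càdlàg paths $[0,1]\to\R^k$, consider the usual incomplete metric
\[
\dJ(z,z')=\inf_l\;|l-\mathrm{Id}|^*_1\vee|z\circ l-z'|^*_1,
\]
where $l$ ranges over the increasing homeomorphisms of $[0,1]$. Its completion $\overline\D_k$ is the Polish space of decorated paths \cite[Thm.~1.2]{CKM}.

\begin{theorem}[Continuity with no condition on the interplay]\label{thm:completion}
Let the $X^n$ satisfy \eqref{GD} and let the $H^n$ be adapted and càdlàg. If $(H^n,X^n)\Rightarrow\mathbf Z$ on $\overline\D_{2d}$, then $(H^n,X^n,Y^n)$ converges weakly on $\overline\D_{3d}$, and the law of the limit depends only on the law of $\mathbf Z$. Under \eqref{S}, the pairs $(H^n,X^n)$ are always tight on $\overline\D_{2d}$.
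\end{theorem}

\section{Stretched limits}\label{sec:stretch}

In this section we assume \eqref{S} and write $Z^n:=(H^n,X^n,Y^n)$.

\subsection{Construction}

\begin{prop}[Stretched limits]\label{prop:stretch}
Every subsequence has a further subsequence with the following property. There is a probability space carrying copies of the $Z^n$, a càdlàg process $\hat Z=(\hat H,\hat X,\hat Y)$, and a continuous non-decreasing process $r\ge0$ with $u-2\le r(u)\le u$, such that:
\begin{enumerate}[(i)]
\item $\hat X$ is a semimartingale for the filtration $\hat{\mathbb F}$ generated by $(\hat H,\hat X,r)$, and $\hat Y=\int\hat H_-\dd\hat X$;
\item almost surely, there are increasing homeomorphisms $q_n$ of $[0,\infty)$ such that $(Z^n\circ q_n,q_n)\to(\hat Z,r)$ locally uniformly.
\end{enumerate}
We call $(\hat Z,r)$ a \emph{stretched limit}.
\end{prop}

\begin{proof}
Fix $n$. For $m\ge1$, let $\tau^m_0:=0$ and $\tau^m_{j+1}:=\inf\{t>\tau^m_j:|(H^n,X^n)_t-(H^n,X^n)_{\tau^m_j}|>2^{-m}\}$. We insert a pause after each of these times by setting
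\[
C^n_t:=t+\sum_{m\ge1}\sum_{j\ge0}2^{-m-j}\ind_{\{\tau^m_j\le t\}},\qquad r^n(u):=\inf\{t\ge0:C^n_t>u\}.
\]
Then $r^n$ is a non-decreasing, $1$-Lipschitz family of stopping times with $u-2\le r^n(u)\le u$. Put $\hat Z^n:=Z^n\circ r^n$, with the filtration $(\mathcal F^n_{r^n(u)})_{u\ge0}$. A simple integral against $\hat X^n$ on $[0,T]$ is a simple integral against $X^n$ on $[0,T]$. By (Q1), the $\hat X^n$ are therefore P-UT semimartingales. Riemann sums for $\int\hat H^n_-\dd\hat X^n$ are Riemann sums for $Y^n$ along stopping times with no larger mesh. Hence $\hat Y^n=\int\hat H^n_-\dd\hat X^n$, by \cite[Thm.~II.21]{Protter}.

Fix $m$, and let $u_0:=0$ and $u_j:=C^n_{\tau^m_j-}$. Then $r^n$ maps $[u_j,u_{j+1})$ onto $[\tau^m_j,\tau^m_{j+1})$. So $(\hat H^n,\hat X^n)$ oscillates by at most $2^{1-m}$ on $[u_j,u_{j+1})$, while $u_{j+1}-u_j\ge2^{-m-j}$. The number of $u_j\le T$ is at most the number of $\tau^m_j\le T$. This number and the suprema on $[0,T]$ are tight in $n$, by (Q4). As the $r^n$ are $1$-Lipschitz, the standard criteria \cite[Thm.~VI.3.21, Cor.~VI.3.33]{JS} show that $(\hat H^n,\hat X^n,r^n)$ is $J_1$ tight.

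Pass to a convergent subsequence and apply (Q2), treating $r^n$ as an extra coordinate of the integrand. By Skorokhod's representation theorem, copies of $(\hat Z^n,r^n)$ converge almost surely in $J_1$ to a limit satisfying (i). Since $r^n$ is onto, these determine copies of $Z^n$ with $\hat Z^n=Z^n\circ r^n$. Composing $r^n$ with the $J_1$ time changes gives (ii), but with continuous non-decreasing surjections $\tilde q_n$ in place of $q_n$.

Finally, choose $0=t_0<t_1<\dots\to\infty$ with mesh at most $1/n$ such that $Z^n$ oscillates by at most $1/n$ on each $[t_j,t_{j+1})$. Let $q_n$ be the piecewise linear map sending $\min\tilde q_n^{-1}(t_j)$ to $t_j$ for each $j$. Then $q_n(u)$ and $\tilde q_n(u)$ always lie in the same interval $[t_j,t_{j+1})$, so (ii) holds.
\end{proof}

\subsection{Excursions}

Given a stretched limit, let $[a_t,b_t]:=r^{-1}(\{t\})$ and define $Z_t=(H_t,X_t,Y_t):=\hat Z(b_t)$. This process is càdlàg, and $Z_{t-}=\hat Z(a_t-)$ for $t>0$. We show below that $(H,X)$ has the law of the limit in \eqref{eq:joint}. Let
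\[
E_t:=\{u-,\,u,\,u+\;:\;u\in[a_t,b_t]\},
\]
ordered in the natural way, with $0-$ identified with $0$. For a càdlàg $f$ and $e\in E_t$, we write $f(e)$ and $f_-(e)$ for the values of $f$ and of its left-limit function, read as one-sided limits when $e=u\pm$. The restriction of $\hat Z$ to $E_t$ is the \emph{excursion} at $t$. A pattern \emph{vanishes on $E_t$} if it is zero at $(\hat Z_-(e_i),\hat Z(e_i))_{i\le m}$ for all $e_1\le\dots\le e_m$ in $E_t$.

If the excursion at $t$ is constant, then $Z^n_t\to Z_t$ by Proposition~\ref{prop:stretch}(ii). This is the case for all but countably many $t$. It is also the case for $t=0$. Indeed, the last statement of (Q3) and Fatou's lemma show that $\hat H$ and $\hat X$ are constant on $[0,b_0]$, and then so is $\hat Y$.

\begin{lem}[Patterns and excursions]\label{lem:pattern}
A pattern $\phi$ is negligible for $(Z^n)$ if and only if, in every stretched limit, it almost surely vanishes on every $E_t$. In that case, $\lim_{\delta\downarrow0}\limsup_nw^\phi_{\delta,T}(Z^n)=0$ almost surely for the copies in Proposition~\ref{prop:stretch}.
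\end{lem}

\begin{proof}
Take $e_1\le\dots\le e_m$ in $E_t$, with $t<T$. Replace each $u\pm$ by $u\pm\eps$ and apply $q_n$. For small $\eps$ and large $n$, this gives ordered times in $[0,T]$ within $\delta$ of each other. Hence $\liminf_nw^\phi_{\delta,T}(Z^n)$ is at least the value of $\phi$ at $(e_i)$, for every $\delta>0$. If $\phi$ is negligible, then $\lim_{\delta\downarrow0}\liminf_nw^\phi_{\delta,T}(Z^n)=0$ almost surely by Fatou's lemma, so $\phi$ vanishes on every $E_t$.

Conversely, fix an outcome for which $\phi$ vanishes on every $E_t$. Suppose that, along a subsequence, $\phi$ exceeds $\gamma$ on $Z^n$ at times $t^n_1\le\dots\le t^n_m\le T$ with $t^n_m-t^n_1\to0$. The points $q_n^{-1}(t^n_i)$ are bounded. Along a further subsequence, each of these $m$ sequences is constant or strictly monotone. They then converge to points $e_1\le\dots\le e_m$ of a single $E_t$, at which $\phi\ge\gamma$. This contradiction proves the almost sure statement.

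If $\phi$ were not negligible, there would be $\gamma,T>0$ and $n_j\uparrow\infty$ with $\Pro^{n_j}(w^\phi_{1/j,T}(Z^{n_j})>\gamma)>\gamma$. A stretched limit along $(n_j)$ would contradict what we just proved.
\end{proof}

Let $U^n$ consist of some of the coordinates of $Z^n$, and define $\hat U,U$ accordingly. The excursion of $\hat U$ at $t>0$ has \emph{type $\dM$} if $\hat U=U_{t-}+\xi\,\Delta U_t$ on $E_t$, for a scalar function $\xi$ that is non-decreasing from $0$ to $1$. It has \emph{type $\dJ$} if $\xi$ can also be taken with values in $\{0,1\}$.

\begin{lem}[Tightness and excursions]\label{lem:type}
Let $\rho'\in\{\dJ,\dM\}$. Then $(U^n)$ is tight for $\rho'$ if and only if, in every stretched limit, almost surely all excursions of $\hat U$ have type $\rho'$. In any stretched limit with this property, $U^n\to U$ almost surely for $\rho'$.
\end{lem}

\begin{proof}
An excursion has type $\rho'$ exactly when the pattern $\phi_{\rho'}$ of (Q3) vanishes on it. So necessity follows from (Q3) and Lemma~\ref{lem:pattern}. If all excursions have type $\rho'$, the pathwise part of the preceding proof and (Q3) give $U^n\to U$. If this holds in every stretched limit, then every subsequence has a weakly convergent subsequence, and Prokhorov's theorem gives tightness.
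\end{proof}

In particular, $(H^n,X^n)\to(H,X)$ almost surely for $\tilde\rho\times\rho$, and
\[
\hat H=H_{t-}+\eta_t\,\Delta H_t,\qquad\hat X=X_{t-}+\xi_t\,\Delta X_t\qquad\text{on }E_t,
\]
where $\eta_t,\xi_t$ are right-continuous and non-decreasing from $0$ at $a_t-$ to $1$ at $b_t$. We take $\eta_t=\ind_{[b_t,\infty)}$ if $\Delta H_t=0$, and $\xi_t=\ind_{[a_t,\infty)}$ if $\Delta X_t=0$. The central object is
\[
\mu_t:=\text{the law of }\eta_t(u-)\text{ under the probability measure }\mathrm d\xi_t(u)\text{ on }[a_t,b_t].
\]
Let $\theta_t$ be its mean, and let $m^-_t\le m^+_t$ be the endpoints of its support. Dropping the index $t$,
\begin{equation}\label{eq:support}
m^-=\inf\{\eta_-(e):e\in E,\ \xi(e)>0\},\qquad m^+=\sup\{\eta(e):e\in E,\ \xi(e)<1\}.
\end{equation}
Indeed, if $\xi(e)>0$ then $\mathrm d\xi$ charges $\{u\le e\}$, where $\eta(u-)\le\eta_-(e)$. If $\xi(e)<1$ then it charges $\{u>e\}$, where $\eta(u-)\ge\eta(e)$. Conversely, for $c>m^-$, the initial interval $\{u:\eta(u-)<c\}$ has positive mass, so it contains a point with $\xi>0$. For $0\le c<m^+$, the set $\{u:\eta(u-)>c\}$ is a left-open final interval of positive mass, so it contains a point with $\xi<1$.

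\subsection{Stochastic integrals along the excursions}

Let $\Gamma:=\bigcup_{t>0}(a_t,b_t]$ and $v_t(p):=(H_{t-}+p\,\Delta H_t)\Delta X_t$ for $p\in[0,1]$.

\begin{lem}[Pathwise integration]\label{lem:pathwise}
Almost surely, for all $t>0$ and $u\in[a_t,b_t]$,
\begin{equation}\label{eq:Yexc}
\hat Y_u=Y_{t-}+\int_{[a_t,u]}v_t(\eta_t(u'-))\dd\xi_t(u'),\qquad\text{so that}\qquad\Delta Y_t=v_t(\theta_t).
\end{equation}
Let $K$ be a locally bounded $\hat{\mathbb F}$-predictable process which vanishes off $\Gamma$. Suppose either that $K\cdot\Delta X_t\ge0$ on each $(a_t,b_t]$, or that, pathwise, $K$ vanishes off locally finitely many of these intervals. Then almost surely, for all $T$,
\begin{equation}\label{eq:pathwise}
\int_0^{b_T}K\cdot\mathrm d\hat X=\sum_{0<t\le T}\int_{(a_t,b_t]}K_u\cdot\Delta X_t\dd\xi_t(u).
\end{equation}
\end{lem}

\begin{proof}
For $\kappa>0$, let $\Gamma_\kappa:=\bigcup_{t>0}(a_t+\kappa,b_t]$. Its indicator is an adapted left-continuous step process. So $\int\ind_{\Gamma_\kappa}\dd\hat X$ is an elementary sum, and it has finite variation because $\hat X$ moves monotonically along each excursion. By associativity, the integrals of $\ind_{\Gamma_\kappa}\hat H_-$ and $\ind_{\Gamma_\kappa}K$ against $\hat X$ are Stieltjes integrals.

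Now let $\kappa\downarrow0$. Right-continuity and $\Delta\hat Y=\hat H_-\Delta\hat X$ give \eqref{eq:Yexc}. In \eqref{eq:pathwise} with $\ind_{\Gamma_\kappa}K$ in place of $K$, the left side converges ucp by dominated convergence for stochastic integrals. The right side converges pathwise, by monotone or dominated convergence.
\end{proof}

Each $b_t$ is an $\hat{\mathbb F}$-stopping time bounded by $t+2$. Let $\mathbb G:=(\hat{\mathcal F}_{b_t})_{t\ge0}$. Since $r(u)\in(s,t]$ if and only if $u\in(b_s,b_t]$, for simple $\mathbb G$-predictable $K$ the process $K_{r(u)}\ind_{\{r(u)>0\}}$ is $\hat{\mathbb F}$-predictable, and
\[
\int_0^tK_s\dd X_s=\int_0^{b_t}K_{r(u)}\ind_{\{r(u)>0\}}\dd\hat X_u .
\]
Hence $X$ is a $\mathbb G$-semimartingale, by (Q1). By a monotone class argument, both statements extend to all locally bounded predictable $K$. Taking $K=H_-$ yields
\begin{equation}\label{eq:D}
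Y_t-\int_0^tH_{s-}\dd X_s=\int_0^{b_t}D_u\dd\hat X_u,\qquad D_u:=(\hat H_{u-}-H_{r(u)-})\ind_{\{r(u)>0\}}.
\end{equation}
The process $D$ is predictable and locally bounded. It equals $\eta_t(u-)\Delta H_t$ on $[a_t,b_t]$, so it vanishes off $\Gamma$.

\section{Proofs of the results from Section \ref{sec:results}}\label{sec:proofs}

\subsection{The meaning of admissibility}

In the setting of \eqref{eq:B}, for $\eps>0$ and $\mathcal P\otimes\mathcal B(\R^d)$-measurable $K$ with values in the unit ball of $\R^d$, put
\[
\Sigma^{K,\eps}_t:=\sum_{s\le t:\,|A_s|>\eps}K_s(A_s)\cdot\Delta X_s .
\]

\begin{lem}\label{lem:adm}
If the family $(\Sigma^{K,\eps}_T)_{K,\eps}$ is tight, then the second sum in \eqref{eq:adm} is almost surely finite. If that sum is almost surely finite, then the family $(|\Sigma^{K,\eps}|^*_T)_{K,\eps}$ is tight. For admissible weights,
\begin{equation}\label{eq:series}
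\ssum_{s\le\bullet}\theta_s\Delta H_s\Delta X_s=\lim_{\eps\downarrow0}\sum_{s\le\bullet:\,|A_s|>\eps}A_s\Delta X_s+\sum_{s\le\bullet}\lambda_s(1-\alpha_s)\Delta H_s\Delta X_s,
\end{equation}
where both limits exist ucp and the last sum converges absolutely.
\end{lem}

\begin{proof}
Let $N_t:=\sum_{s\le t:|A_s|>\eps}K_s(A_s)\cdot(W_s-B_s(A_s))$. When stopped at the $j$-th time with $|A_s|>\eps$, it is bounded and, by \eqref{eq:B}, has mean zero at every stopping time. So $N$ is a local martingale. Let $\tau_R:=\inf\{t:\sum_{s\le t}|W_s|^2>R\}$, which tends to infinity with $R$ because $X$ is a semimartingale. Conditional expectation is an orthogonal projection, so
\[
\E\,[N]_{\tau_R}\le\E\sum_{s\le\tau_R:\,|A_s|>\eps}|W_s-B_s(A_s)|^2\le\E\sum_{s\le\tau_R}|W_s|^2\le R+1 .
\]
By Doob's inequality, $|N|^*_T$ is tight as $K$ and $\eps$ vary. Moreover, on $[0,T]$, the process $\Sigma^{K,\eps}-N$ differs from $\sum_{s\le\bullet:|A_s|>\eps}K_s(A_s)\cdot B_s(A_s)$ by at most $\sum_{s\le T}|\Delta X_s-W_s|<\infty$. This gives the second claim. The first follows on taking $K=B/|B|$, with $0/0=0$, and letting $\eps\downarrow0$.

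Now let the weights be admissible. For $\eps'<\eps$, each coordinate of $\sum_{\eps'<|A_s|\le\eps}A_s\Delta X_s$ has the form $\eps\Sigma^{K,\eps'}$. So the limit on the right of \eqref{eq:series} exists. Each coordinate of $\sum(g_\eps(A_s)-A_s\ind_{\{|A_s|>\eps\}})\Delta X_s$ has the form $\eps\Sigma^{K,\eps}$, and so tends to zero ucp. Finally, $g_\eps(\theta_s\Delta H_s)-g_\eps(A_s)$ is bounded in norm by $\lambda_s|\Delta H_s|$ and tends to $\lambda_s(1-\alpha_s)\Delta H_s$. Dominated convergence gives \eqref{eq:series}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limits}(i)}

Take a stretched limit along the given subsequence. For $t\in\mathcal T$, the excursion at $t$ is almost surely constant, by \eqref{eq:Yexc}. This gives \eqref{eq:conv}. It remains to find admissible weights for the filtration $\mathbb G$ and to prove \eqref{eq:Y}.

\emph{Step 1: the weights.} For $t>0$, put
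\[
\sigma_t:=\inf\{u\in[a_t,b_t]:\xi_t(u)>0\},\qquad\alpha_t:=\eta_t(\sigma_t-),\qquad\ell_t:=1-\xi_t(\sigma_t).
\]
Then $\mu_t$ is carried by $[\alpha_t,1]$ and $\mu_t(\{\alpha_t\})\ge1-\ell_t$. Hence $\theta_t=\alpha_t+\lambda_t(1-\alpha_t)$ with $0\le\lambda_t\le\ell_t$, where we take $\lambda_t=0$ if $\alpha_t=1$. Set $\alpha_0=\lambda_0=0$. These quantities are measurable functions of $t$ and of $(\hat H,\hat X,r)$ stopped at $b_t$, so they are $\mathbb G$-progressive. By Lemma~\ref{lem:type}, $\alpha\in\{0,1\}$ if $\tilde\rho=\dJ$, and $\ell=0$ if $\rho=\dJ$.

\emph{Step 2: the late parts of the jumps are summable.} Let $K_u$ be the unit vector in the direction of $\hat X_{u-}-X_{r(u)-}$, and zero if that vector is zero. This process is predictable and vanishes off $\Gamma$. On $[a_t,b_t]$ we have $K\cdot\Delta X_t=|\Delta X_t|\ind_{(\sigma_t,b_t]}$. By \eqref{eq:pathwise},
\begin{equation}\label{eq:late}
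\sum_{t\le T}\ell_t|\Delta X_t|=\int_0^{b_T}K\cdot\mathrm d\hat X<\infty\qquad\text{a.s.}
\end{equation}
In particular, the first sum in \eqref{eq:adm} is finite.

\emph{Step 3: the second sum in \eqref{eq:adm}.} Given $K$ and $\eps$ as in Lemma~\ref{lem:adm}, let $\hat K_u:=K_{r(u)}(D_u)\ind_{\{|D_u|>\eps\}}$. This process is predictable and bounded by one. It vanishes off the intervals $(a_t,b_t]$ with $|\Delta H_t|>\eps$. By \eqref{eq:pathwise},
\[
\int_0^{b_T}\hat K\cdot\mathrm d\hat X=\sum_{t\le T}\int K_t(p\,\Delta H_t)\cdot\Delta X_t\;\ind_{\{p|\Delta H_t|>\eps\}}\;\mu_t(\mathrm dp).
\]
Since $\mu_t(\{\alpha_t\})\ge1-\ell_t$, this differs from $\Sigma^{K,\eps}_T$ by at most $2\sum_{t\le T}\ell_t|\Delta X_t|$. The integrals on the left form a tight family, because $\hat X$ is a semimartingale. So the $\Sigma^{K,\eps}_T$ are tight, and the weights are admissible by Lemma~\ref{lem:adm}.

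\emph{Step 4: the correction.} As $\eps\downarrow0$, we have $\int g_\eps(D)\dd\hat X\to\int D\dd\hat X$ ucp. Applying \eqref{eq:pathwise} to each coordinate gives
\[
\int_0^{b_T}g_\eps(D)\dd\hat X=\sum_{t\le T}\Bigl(\int g_\eps(p\,\Delta H_t)\,\mu_t(\mathrm dp)\Bigr)\Delta X_t .
\]
The term in brackets differs from $g_\eps(\theta_t\Delta H_t)$ by at most $|\Delta H_t|\int|p-\theta_t|\,\mu_t(\mathrm dp)\le2\ell_t|\Delta H_t|$. For each $t$, this difference tends to zero with $\eps$. By \eqref{eq:late} and dominated convergence, $\int_0^{b_\bullet}D\dd\hat X=\sum^*_{s\le\bullet}\theta_s\Delta H_s\Delta X_s$. Together with \eqref{eq:D}, this is \eqref{eq:Y}. \qed

\subsection{Proof of Theorem \ref{thm:limits}(ii) and Corollary \ref{cor:sign}}\label{sec:construction}

\begin{proof}[Proof of Theorem \ref{thm:limits}(ii)]
The series converges by Lemma~\ref{lem:adm}. We build the approximations by pausing time at the large jumps of $H$.

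\emph{Step 1: the construction.} Let $S_n:=\{s>0:|\Delta H_s|>1/n\}$ and $A^n_s:=A_s\ind_{\{|A_s|>1/n\}}$. By the Borel--Cantelli lemma, we can choose constants $\kappa_n\downarrow0$ with $\kappa_n\,\#(S_n\cap[0,n])\to0$ almost surely. Suppressing the dependence on $n$, define
\[
c_s:=s+\kappa_n\!\!\sum_{s'\in S_n,\,s'<s}\!\!\bigl(1+\ind_{\{A^n_{s'}\ne0\}}\bigr),\qquad c'_s:=c_s+\kappa_n\ind_{\{A^n_s\ne0\}},\qquad c''_s:=c'_s+\kappa_n\ind_{\{s\in S_n\}}.
\]
The intervals $[c_s,c''_s]$ partition $[0,\infty)$. Set
\[
(H^n_v,X^n_v):=\begin{cases}(H_{s-}+A^n_s,\;X_{s-}),&c_s\le v<c'_s,\\ (H_s,\;X_s-\lambda_s\Delta X_s),&c'_s\le v<c''_s,\\ (H_s,\;X_s),&v=c''_s,\end{cases}
\]
and let $\mathbb F^n$ be the usual augmentation of the filtration generated by this pair.

Each of $H^n$ and $X^n$ visits points of the completed graph of $H$ or $X$ in order, with a non-decreasing delay that tends to zero locally uniformly. If $\alpha\in\{0,1\}$, then $H^n$ still makes each jump in a single step. If $\lambda=0$, the same is true of $X^n$. Hence, by (Q3), $(H^n,X^n)\to(H,X)$ almost surely for $\tilde\rho\times\rho$.

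For every left-continuous step function $k$, we have the pathwise identity
\begin{equation}\label{eq:identity}
\int_0^{c''_t}k\dd X^n=\int_0^tk(c_s)\dd X_s+\sum_{s\in S_n,\,s\le t}\Bigl[k(c'_s)-k(c_s)+\lambda_s\bigl(k(c''_s)-k(c'_s)\bigr)\Bigr]\Delta X_s .
\end{equation}
Indeed, the first term on the right is what we would obtain if each jump $\Delta X_s$ were made at time $c_s$. The sum accounts for making it in two parts, at $c'_s$ and $c''_s$.

\emph{Step 2: good decompositions.} By (Q1), it suffices to verify P-UT. By right-continuity, we may test with simple integrands $k$ that change value at deterministic times and are predictable for the unaugmented filtration. Let $|k|\le1$ and let $k$ vanish after $T$. Then $k(v)=F(v,(H^n,X^n))$ for a Borel function $F$, $|F|\le1$, such that $F(v,z)$ depends only on the restriction of $z$ to $[0,v)$.

For $y\in\R^d$, let $z^{s,y}$ be the path which equals $(H^n,X^n)$ on $[0,c_s)$ and the constant $(H_{s-}+y,X_{s-})$ afterwards. The process $c$ is adapted and left-continuous, and so is $s\mapsto(H^n_v,X^n_v)\ind_{\{v<c_s\}}$ for each $v$. Therefore $(c_s,z^{s,y})$ is a $\mathcal P\otimes\mathcal B(\R^d)$-measurable function of $(\omega,s,y)$, and the same holds for
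\[
K^0_s:=F(c_s,z^{s,0}),\qquad K^1_s(y):=F(c_s+\kappa_n,z^{s,y}).
\]
We have $k(c_s)=K^0_s$, and $k(c'_s)=K^1_s(A_s)$ when $A^n_s\ne0$. Since $c''_T\ge T$, \eqref{eq:identity} gives
\[
\Bigl|\int_0^Tk\cdot\mathrm dX^n\Bigr|\le\Bigl|\int_0^TK^0\cdot\mathrm dX\Bigr|+|\Sigma^{K^1,1/n}_T|+|\Sigma^{K^0,1/n}_T|+2\sum_{s\le T}\lambda_s|\Delta X_s| .
\]
The right side is tight as $n$ and $k$ vary, by the semimartingale property of $X$, Lemma~\ref{lem:adm} and \eqref{eq:adm}. So the $X^n$ are semimartingales satisfying \eqref{GD}.

\emph{Step 3: the integrals.} Apply \eqref{eq:identity} to the dyadic left-point approximations of $H^n_-$, and pass to the limit by dominated convergence. The values of $H^n_-$ at $c_s$, $c'_s$ and, for $s\in S_n$, at $c''_s$ are $H_{s-}$, $H_{s-}+A^n_s$ and $H_s$. We obtain
\[
Y^n_{c''_t}=\int_0^tH_{s-}\dd X_s+\sum_{s\le t}A^n_s\Delta X_s+\sum_{s\in S_n,\,s\le t}\lambda_s(\Delta H_s-A^n_s)\Delta X_s .
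\]
By \eqref{eq:series} and dominated convergence, this tends to $Y$ ucp. Now fix $t\in\mathcal T$, and let $s_n$ be the time with $t\in[c_{s_n},c''_{s_n}]$. Then $s_n\to t$, and $Y^n_t$ differs from $Y^n_{c''_{s_n}}$ by at most $|H|^*_t|\Delta X_{s_n}|$. As $X$ and $Y$ are almost surely continuous at $t$, we get $Y^n_t\to Y_t$ in probability. This proves \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
Under \eqref{eq:summable}, the weights $\alpha=0$, $\lambda=\theta$ are admissible. Conversely, let $d=1$ and $\Delta H\Delta X\ge0$, and let $\alpha,\lambda$ be admissible. For $K_s(y)=\operatorname{sgn}(y)$, we have $\Sigma^{K,\eps}_T=\sum_{s\le T:|A_s|>\eps}|\Delta X_s|$. So $\sum_{s\le T:A_s\ne0}|\Delta X_s|<\infty$ by Lemma~\ref{lem:adm}. We may set $\theta_s=0$ where $\Delta H_s=0$ without changing $Y$. Then $\theta\le\ind_{\{A\ne0\}}+\lambda$, which gives \eqref{eq:summable}.
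\end{proof}

\subsection{Proof of Theorems \ref{thm:avci} and \ref{thm:tight}, and Corollary \ref{cor:conj}}

\begin{proof}[Proof of Theorem \ref{thm:avci}]
Consider a stretched limit. If $\Delta H_t\Delta X_t=0$, the pattern in \eqref{AVCI} vanishes on $E_t$. Otherwise, it vanishes on $E_t$ exactly when no $e$ has both $\eta_t(e)>0$ and $\xi_t(e)<1$. By \eqref{eq:support}, this means $m^+_t=0$, or equivalently $\theta_t=0$. By Lemma~\ref{lem:pattern}, (a) is therefore equivalent to the following:
\begin{equation}\label{eq:ito}
\text{in every stretched limit, almost surely, }\ \theta_t\Delta H_t\Delta X_t=0\ \text{ for all }t.
\end{equation}

Assume \eqref{eq:ito}. Then $Y=I$ by \eqref{eq:Y}, and $\hat Y=Y_{t-}+\xi_tH_{t-}\Delta X_t$ on $E_t$ by \eqref{eq:Yexc}. So the excursions of $(\hat X,\hat Y)$ have type $\rho$. By Lemma~\ref{lem:type}, the convergence in (b) holds along a further subsequence of any subsequence. The law of $(H,X,I)$ is determined by that of $(H,X)$, so (b) follows.

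Clearly (b) implies (c). If (c) holds, then $(H,X,Y)$ has the law of $(H,X,I)$ in every stretched limit, by \eqref{eq:conv} and right-continuity. Hence $\Delta Y=H_-\Delta X$ almost surely. Comparing with $\Delta Y_t=v_t(\theta_t)$ gives \eqref{eq:ito}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Fix a stretched limit and a time $t$ with $\Delta X_t\ne0$, and drop the index $t$. At other times, $\hat X$ and $\hat Y$ are constant on $E_t$ and both patterns vanish. Recall that $v$ is affine.

By \eqref{eq:Yexc}, the excursion of $\hat Y$ has type $\dM$ if and only if $v(p)$ lies on one closed ray for $\mu$-almost every $p$. This holds if and only if
\begin{equation}\label{eq:aligned}
v(m^-)\text{ and }v(m^+)\text{ are aligned.}
\end{equation}
Similarly, the excursion of $(\hat X,\hat Y)$ has type $\rho$ if and only if $\hat Y=Y_{t-}+\xi\,\Delta Y_t$ on $E$. This means that $v$ is constant $\mu$-almost everywhere, that is,
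\begin{equation}\label{eq:equal}
v(m^-)=v(m^+).
\end{equation}
If $\rho=\dJ$, then $\mu$ is a point mass and \eqref{eq:equal} always holds.

Now evaluate $\psi$ and $\chi$ at $e_1\le\dots\le e_4$ in $E$. Both are zero unless $\xi(e_1)<\xi(e_2)$ and $\xi(e_3)<\xi(e_4)$. In that case, put $p:=\eta_-(e_2)$ and $p':=\eta(e_3)$. Then $\psi=0$ if and only if $v(p)$ and $v(p')$ are aligned, and $\chi=0$ if and only if $v(p)=v(p')$.

By \eqref{eq:support}, $m^-\le p\le p'\le m^+$. If $m^-<m^+$, then \eqref{eq:support} also provides such tuples with $(p,p')$ arbitrarily close to $(m^-,m^+)$. Here we take $e_1=a-$ and $e_4=b$, and note that $\eta_-(e_2)<\eta(e_3)$ forces $e_2\le e_3$. Thus $\psi$ vanishes on $E$ if and only if \eqref{eq:aligned} holds, and $\chi$ vanishes on $E$ if and only if \eqref{eq:equal} holds. All claims now follow from Lemmas~\ref{lem:pattern} and~\ref{lem:type}.
\end{proof}

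\begin{proof}[Proof of Corollary \ref{cor:conj}]
(i) The hypothesis says that $v_t(0)$ and $v_t(1)$ are aligned. This implies \eqref{eq:aligned}, and hence tightness. If the hypothesis fails, there are $\eps,T>0$ such that, with positive probability, it fails at some $s\le T$ with $|\Delta X_s|>\eps$. Use the construction of Section~\ref{sec:construction} with $\alpha=0$ and $\lambda=\frac12\ind_{\{|\Delta X|>\eps\}}$. At such a time $s$ we have $\Delta H_s\neq0$. So, for large $n$, $Y^n$ jumps by $\frac12H_{s-}\Delta X_s$, stays constant for time $\kappa_n$, and then jumps by $\frac12H_s\Delta X_s$. As these vectors are not aligned, (Q3) rules out $M_1$ tightness.

(ii) Suppose $\Delta H_t\Delta X_t\ne0$ in a stretched limit. By Lemma~\ref{lem:pattern}, no $e\in E_t$ has both $\xi_t(e)>0$ and $(\eta_t)_-(e)<1$. So $m^-_t=1$ by \eqref{eq:support}. Hence \eqref{eq:equal} holds at all times, and \eqref{eq:Y} holds with $\theta\equiv1$. The law of the limit is then determined by that of $(H,X)$, so the full sequence converges.
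\end{proof}

\subsection{Proof of Theorem \ref{thm:completion}}

\emph{Step 1: the play operator.} Let $h$ be a real step path on $[0,1]$ with successive values $h_0,h_1,\dots$. Define $P_\eps h$ to have the values $p_0:=h_0$ and
\[
p_j:=\operatorname{median}(h_j-\eps,\;p_{j-1},\;h_j+\eps)
\]
on the same intervals. By induction, $P_\eps$ is $1$-Lipschitz for the supremum norm, so it extends to all càdlàg paths. It is non-anticipating, commutes with time changes, and satisfies $|P_\eps h-h|^*_1\le\eps$. Moreover,
\begin{equation}\label{eq:TV}
\TV(P_\eps h)\le\TV(f)+\eps\qquad\text{for every step path $f$ with }|f-h|^*_1<\eps .
\end{equation}
Indeed, if $h$ is a step path, then on a common partition $p_j$ lies between $p_{j-1}$ and $f_j$. Thus $|p_j-p_{j-1}|+|p_j-f_j|\le|p_{j-1}-f_{j-1}|+|f_j-f_{j-1}|$, and we sum over $j$. The general case follows by lower semicontinuity of the total variation.

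For $p$ of finite variation and càdlàg $x$, let $J(p,x)_t:=p_tx_t-p_0x_0-\int_{(0,t]}x\dd p$. By integration by parts, this is $\int_0^tp_-\dd x$ when $x$ has finite variation, and also when $x$ is a semimartingale and $p$ is adapted. In particular,
\begin{equation}\label{eq:J}
|J(p,x)|^*_1\le|x|^*_1\bigl(2|p|^*_1+\TV(p)\bigr),\qquad|J(p,x)|^*_1\le|p|^*_1\TV(x).
\end{equation}
Acting coordinatewise, put $F_\eps(h,x):=(h,x,J(P_\eps h,x))$. This map commutes with time changes.

\emph{Step 2: $F_\eps$ extends continuously to $\overline\D_{2d}$.} It suffices to show that $F_\eps$ maps $\dJ$-Cauchy sequences to $\dJ$-Cauchy sequences. The estimates are coordinatewise, so we take $d=1$. A Cauchy sequence $(h_n,x_n)$ is totally bounded. Hence it is uniformly bounded and, for each $\gamma>0$, there is $L_\gamma$ such that all $h_n$ and $x_n$ are at uniform distance less than $\gamma$ from step paths of variation at most $L_\gamma$. By \eqref{eq:TV}, $2|P_\eps h_n|^*_1+\TV(P_\eps h_n)\le L$ for a constant $L$.

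Let $(h,x)$ be a term of the sequence, and let $(h',x')$ be a time change of another term, at uniform distance at most $\delta$ from $(h,x)$. Put $p=P_\eps h$ and $p'=P_\eps h'$, and let $x^\gamma$ be the step approximation of $x$. By \eqref{eq:J},
\begin{align*}
|J(p,x)-J(p',x')|^*_1&\le|J(p',x-x')|^*_1+|J(p-p',x-x^\gamma)|^*_1+|J(p-p',x^\gamma)|^*_1\\
&\le L\delta+2L\gamma+\delta L_\gamma .
\end{align*}
Choosing first $\gamma$ and then $\delta$ small proves the claim.

\emph{Step 3: convergence.} The suprema $|X^n|^*_1$ are tight, since the supremum norm extends continuously to $\overline\D_{2d}$. The distance between $F_\eps(H^n,X^n)$ and $(H^n,X^n,Y^n)$ is at most $|\int(H^n-P_\eps H^n)_-\dd X^n|^*_1$. By (Q1), this tends to zero in probability as $\eps\downarrow0$, uniformly in $n$. By Step 2, $(F_\eps,F_{\eps'})(H^n,X^n)\Rightarrow(F_\eps,F_{\eps'})(\mathbf Z)$. The portmanteau theorem then shows that $F_\eps(\mathbf Z)$ is Cauchy in probability as $\eps\downarrow0$. Its limit is a measurable function of $\mathbf Z$, and $(H^n,X^n,Y^n)$ converges weakly to it by \cite[Thm.~3.2]{Bill}.

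\emph{Step 4: tightness under \eqref{S}.} By (Q4), outside an event of arbitrarily small probability, $(H^n,X^n)$ lies in a bounded set of paths with the following property. For each $m$, every path in the set is within $2^{-m}$ of a step path with at most $R_m$ jumps, where $R_m$ does not depend on $n$. A time change within $2^{-m}$ of the identity moves these jumps onto a finite grid depending only on $m$ and $R_m$. The values can also be rounded to a finite grid. So the set is totally bounded, and its closure in $\overline\D_{2d}$ is compact. \qed

\appendix

\section{Appendix: Quoted results}\label{app}

\noindent\textbf{(Q1) Predictable uniform tightness} \cite[App.~C]{SW}, \cite[Sec.~VI.6]{JS}. A sequence $(X^n)$ of adapted càdlàg processes is \emph{P-UT} if, for every $T$, the variables $\int_0^Tk\cdot\mathrm dX^n$ form a tight family as $n$ varies and $k$ ranges over the simple predictable processes with $|k|\le1$. It makes no difference whether $k$ changes value at deterministic times or at stopping times. For a single process, this is the semimartingale property, by the Bichteler--Dellacherie theorem. P-UT holds if and only if \eqref{GD} holds and $(|X^n|^*_T)$ is tight for every $T$. It implies that $|\int K_-\dd X^n|^*_T\to0$ in probability as $\eps\downarrow0$, uniformly over $n$ and over adapted càdlàg $K$ with $|K|\le\eps$.

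\medskip
\noindent\textbf{(Q2) The $J_1$ theorem} \cite{JMP}, \cite[Thm.~VI.6.22]{JS}. Let $(X^n)$ be P-UT, let the $H^n$ be adapted and càdlàg, and suppose $(H^n,X^n)\Rightarrow(H,X)$ together in $J_1$. Then $X$ is a semimartingale for the filtration generated by $(H,X)$, and $(H^n,X^n,\int H^n_-\dd X^n)\Rightarrow(H,X,\int H_-\dd X)$ together in $J_1$.

\medskip
\noindent\textbf{(Q3) Skorokhod's criteria} \cite{Sko}, \cite[Secs.~12.5, 12.9, 12.12]{Whitt}. Consider the patterns
\[
\phi_{\dJ}:=|z(t_1)-z(t_2)|\wedge|z(t_2)-z(t_3)|,\qquad\phi_{\dM}:=\operatorname{dist}\bigl(z(t_2),[z(t_1),z(t_3)]\bigr),
\]
where $[a,b]$ denotes the line segment from $a$ to $b$. Then $z_n\to z$ for $\rho$ if and only if $z_n(t)\to z(t)$ for $t=0$ and for all but countably many $t$, and $\lim_{\delta\downarrow0}\limsup_nw^{\phi_\rho}_{\delta,T}(z_n)=0$ for all $T$. If $(Z^n)$ is tight for $\rho$, then $\phi_\rho$ is negligible, and $\lim_{\delta\downarrow0}\limsup_n\Pro^n(|Z^n-Z^n_0|^*_\delta>\gamma)=0$ for all $\gamma>0$.

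\medskip
\noindent\textbf{(Q4) Number of large increments} \cite[Thm.~A.8, Cor.~A.9]{SW}. Let $(Z^n)$ be tight for $J_1$ or $M_1$, and let $\delta,T>0$. Then $|Z^n|^*_T$ is tight. So is the largest number of non-overlapping subintervals of $[0,T]$ over each of which $Z^n$ has an increment of size at least $\delta$.

\end{document}
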